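\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\gamma}
\newcommand{\ph}{\varphi}
\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{\bf Convergence of the welding zipper}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The zipper algorithm rebuilds a curve from finitely many values of its conformal welding. We consider slits of the halfplane whose complement is a H\"older domain, such as quasislits and SLE$_\kappa$ for $\kappa<4$, and show that the geodesic version of the algorithm converges uniformly, at a polynomial rate, for arbitrary data points. The straight slit version converges when the data points are regularly spaced or the slit is also rectifiable. We also construct a quasislit and data points for which the straight slit version collapses onto the real line.
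\end{abstract}

\tableofcontents

\section{Introduction and results}\label{intro}

The conformal welding of a curve records which boundary points are glued together by its conformal map. Marshall's zipper algorithm, which dates from the early 1980s, is a discretization of the Loewner equation that attempts to recover the curve from this information (see \cite{MR}, which also describes K\"uhnau's independent discovery of the algorithm for conformal mapping). This paper addresses the question of whether the computed curves converge to the true one.

A \emph{slit} is a Jordan arc $\g\subset\overline\HH$ that meets $\R$ only at one endpoint, its base. Its \emph{slit map} is the conformal map $f:\HH\to\HH\setminus\g$ with $f(z)=z+O(1/z)$ at $\infty$, extended continuously to $\overline\HH$. Write $f^{-1}(\g)=[A,B]$. After translating and scaling, we may assume that $f(0)$ is the tip of $\g$ and that $B-A=1$. The \emph{welding} of $\g$ is the decreasing homeomorphism $\ph:[A,0]\to[0,B]$ with $f\circ\ph=f$. We call $\g$ a \emph{H\"older slit} if $f$ is H\"older continuous on bounded sets.

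The input of the algorithm is a partition $P=\{0=x_0>x_1>\dots>x_n=A\}$ together with the values $y_j=\ph(x_j)$. Set
\[
I_j=[x_j,x_{j-1}],\qquad J_j=[y_{j-1},y_j],\qquad \delta=\max_j|I_j|.
\]
The algorithm glues $I_j$ to $J_j$ for $j=1,\dots,n$ in turn, each time with an explicit slit map. The \emph{geodesic zipper} uses circular arcs orthogonal to $\R$, and the \emph{straight zipper} (Marshall's original version) uses line segments. The output is a slit $\g_P$ with slit map $f_P$.

\begin{thm}\label{geodesic}
Let $\g$ be a H\"older slit. There are $C,c>0$, depending only on $\g$, so that for every partition $P$ the geodesic zipper satisfies
\[
\sup_{\overline\HH}|f_P-f|\le C\delta^c .
\]
\end{thm}

Restricting to $[A,0]$ shows that $\g_P\to\g$ uniformly as parametrized curves.

Marshall and Rohde \cite{MR} proved convergence of the geodesic algorithm for conformal mapping, where the input consists of suitably chosen points on the curve. In the welding problem no points of the curve are given. Margarint and Mesikepp \cite[Section 4.3]{MM} list convergence of the welding zipper as open, and they prove convergence for a related scheme based on curves of minimal Loewner energy. The closest earlier result that we know is the following.

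\begin{thm}[Mesikepp \cite{Me}]
A variant of the welding zipper converges for slits whose driving function is in $C^{3/2+\epsilon}$. The variant may use line segments, orthogonal circular arcs, or either of two families of energy minimizing curves.
\end{thm}

The slits in that theorem are smooth, while H\"older slits may be fractal. They include the \emph{quasislits}, which are the images of $[0,i]$ under quasiconformal self-maps of $\HH$ that fix $\infty$. For the straight zipper we prove the following.

\begin{thm}\label{straight}
Let $\g$ be a H\"older slit, and let $f_P$ be given by the straight zipper.
\begin{enumerate}
\item[(a)] If $1/M\le |I_{j+1}|/|I_j|\le M$ for all $j$, then $\sup_{\overline\HH}|f_P-f|\le C(\log(2/\delta))^{-c}$, where $C,c>0$ depend only on $\g$ and $M$.
\item[(b)] If $\ph^{-1}$ is absolutely continuous (for instance, if $\g$ is rectifiable), then $\sup_{\overline\HH}|f_P-f|\to0$ as $\delta\to0$, with no condition on $P$.
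\end{enumerate}
\end{thm}

\begin{cor}\label{SLE}
The conclusions of Theorems \ref{geodesic} and \ref{straight}(a) hold for every quasislit. For $\kappa\in(0,4)$ and $T>0$, they hold almost surely for the chordal SLE$_\kappa$ curve stopped at time $T$.
\end{cor}

The extra hypotheses in Theorem \ref{straight} cannot simply be dropped.

\begin{thm}\label{collapse}
There are a quasislit $\g$ and partitions $P_k$ with mesh tending to $0$ for which the straight zipper gives $\max\{\im z: z\in\g_{P_k}\}\to0$. In particular, $\g_{P_k}$ does not converge to $\g$.
\end{thm}

One ingredient, the link between fast driving functions and low hulls, comes from Lind's work on tangential hulls \cite{L}. She first estimates a hull in the mapped down picture, where a fast driving function forces it to be low. She then transports the estimate by following distances between points under the upward Loewner flow. Our treatment of each step of the zipper is loosely similar. The troublesome steps are the low ones with fast driving functions, and both Theorem \ref{straight} and Theorem \ref{collapse} come from measuring how such steps stretch the intervals that have yet to be glued. Two further ideas are borrowed. The use of logarithmic energy to find short curves to the boundary goes back to Beurling (see \cite{P}, and see \cite{B} for capacity arguments in welding). Pairing a sum of squared lengths with an area bound is the idea behind the removability theorem of Jones and Smirnov \cite{JS}.

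The paper is arranged as follows. Section \ref{back} defines the algorithm and collects the facts we need. Theorems \ref{geodesic} and \ref{straight} are proved in Section \ref{conv}. Section \ref{ex} contains the example for Theorem \ref{collapse} and some remaining questions.

\section{Loewner equation and zipper background}\label{back}

We refer to \cite{La} for the Loewner equation and to \cite{P} for conformal maps. The slit map of any slit is the time $T$ map of an upward Loewner flow $\partial_t z_t=-2/(z_t-\xi(t))$. It has the expansion $z-2T/z+\cdots$, and the height of the slit is at most $2\sqrt T$.

Let $h$ be a slit map for which the preimage of the slit is $[x,y]$. By reflection, $h$ is conformal on $\mathbb C\setminus[x,y]$, and
\[
h(z)=z+\int_x^y\frac{dm(t)}{t-z}
\]
for a positive measure $m$. Hence $h$ moves the real points on either side of $[x,y]$ inward, and
\begin{equation}\label{mono}
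\text{on each component of $\R\setminus[x,y]$, $h'\ge1$ and $h'$ increases toward $[x,y]$.}
\end{equation}
The base of the slit lies in $[x,y]$, and by Koebe's theorem the slit has diameter at most $y-x$. The maximum principle then gives
\begin{equation}\label{bdd}
|h(z)-z|\le 2(y-x).
\end{equation}

We now define the algorithm. Let $h_0(z)=z$ and $\xi_0=0$. Given $h_{j-1}$ with $h_{j-1}(x_{j-1})=h_{j-1}(y_{j-1})=\xi_{j-1}$, set
\[
a_j=|h_{j-1}(I_j)|,\qquad b_j=|h_{j-1}(J_j)|,\qquad G_j=a_j+b_j,\qquad \beta_j=a_j/G_j .
\]
Let $e_j$ be the slit map, for an orthogonal circular arc or a segment, that takes $\xi_{j-1}$ to the tip and takes both $\xi_{j-1}-a_j$ and $\xi_{j-1}+b_j$ to the base, which we call $\xi_j$. Then $h_j=e_j\circ h_{j-1}$ is a slit map, and the preimage of its slit is $[x_j,y_j]$. The output is $f_P=h_n$. Its welding $\ph_P$ maps $I_j$ onto $J_j$, and on $I_j$ it is the welding of $e_j$ conjugated by $h_{j-1}$. By the facts above,
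\begin{equation}\label{ab}
a_j\ge|I_j|,\qquad b_j\ge|J_j|,\qquad G_j\le1 .
\end{equation}

To describe a single step, we drop the index and translate so that $\xi_{j-1}=0$. A geodesic step is $\sqrt{z^2-1}$ composed on both sides with M\"obius self-maps of $\HH$. Its welding is therefore the M\"obius involution that fixes $0$ and exchanges $-a$ and $b$. That is, it glues
\begin{equation}\label{gweld}
-(1/a+s)^{-1}\quad\text{to}\quad(1/b+s)^{-1}\qquad\text{for } s\ge0 .
\end{equation}

A straight step is
\[
e(z)=b-a+(z+a)^\beta(z-b)^{1-\beta}=z-\frac{ab}{2z}+\cdots.
\]
Its segment is the Loewner hull at time $ab/4$ of the driving function $b-a+k\sqrt t$, where $k=2(a-b)/\sqrt{ab}$. When $\beta$ is near $0$ or $1$, this driving function is fast and the segment is nearly horizontal. Since times add under composition, the straight zipper satisfies
\begin{equation}\label{height}
\max_{z\in\g_P}\im z\le\Big(\sum_j a_jb_j\Big)^{1/2}.
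\end{equation}
For $p\in(0,\beta)$ and $q\in(0,1-\beta)$, a straight step glues $-a+Gp$ to $b-Gq$ exactly when
\begin{equation}\label{sweld}
p^\beta(1-p)^{1-\beta}=q^{1-\beta}(1-q)^\beta .
\end{equation}
It sends $-a-t$ to the point at distance
\[
\Lambda_\beta(t)=t^\beta(t+G)^{1-\beta}
\]
to the left of the base, and it sends $b+t$ to the point at distance $\Lambda_{1-\beta}(t)$ to the right. The function $\Lambda_\beta$ is concave, and
\begin{equation}\label{Lam}
Gt^\beta\le\Lambda_\beta(t)\le t+G,\qquad
\Lambda_\beta'(t)=\Big(\frac t{t+G}\Big)^\beta\Big(1+\frac at\Big)\le1+\frac at .
\end{equation}

We will use two results from other papers. A H\"older domain is the image of the unit disc under a H\"older continuous conformal map.

\begin{thm}[\cite{SS}, \cite{JM}]\label{mink}
The boundary of a H\"older domain has upper Minkowski dimension less than $2$.
\end{thm}

\begin{thm}[Theorems 5.2 and 6.1 in \cite{RS}]\label{RSthm}
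For $\kappa\in(0,4)$ and $T>0$, chordal SLE$_\kappa$ stopped at time $T$ is almost surely a H\"older slit.
\end{thm}

\begin{lemma}\label{holder}
For a H\"older slit $\g$ there are $\alpha\in(0,1/2]$ and $C,c>0$ so that:
\begin{enumerate}
\item[(i)] on $[-3,3]\times(0,3]$, $f$ is $\alpha$-H\"older and $|f'(z)|\le C(\im z)^{\alpha-1}$;
\item[(ii)] $\ph$ and $\ph^{-1}$ are $\alpha$-H\"older;
\item[(iii)] $f([-3,3]\times(0,t])$ has area at most $Ct^\alpha$ for $t\le1$;
\item[(iv)] $\dist(f(z),\g\cup\g^*)\ge c\dist(z,[A,B])^2$ for $|z|\le3$, where $\g^*$ is the reflection of $\g$ in $\R$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may decrease $\alpha$ at each step. Part (i) follows from the definition and Cauchy's estimate. Beurling's projection theorem gives $\operatorname{diam}f(I)\ge c|I|^2$ for intervals $I\subset[A,B]$. Since $f(I)=f(\ph(I))$ for $I\subset[A,0]$, this and (i) give (ii). Part (iii) follows from (i) and Theorem \ref{mink}, applied to a bounded M\"obius image of $\HH\setminus\g$. Part (iv) follows from the distortion theorem and the Koebe $1/4$ theorem, after mapping the exterior of the unit disc onto $\mathbb C\setminus[A,B]$.
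\end{proof}

\section{Proof of the convergence results}\label{conv}

Throughout this section $\g$ is a H\"older slit and $\alpha$ is as in Lemma \ref{holder}. We first show that each step of the algorithm glues together two measures of controlled energy. We then show that $f_P$ is close to $f$ whenever enough of these energies are moderate. Lastly, we check this condition for each zipper.

The \emph{outer half} of $I_j$ or $J_j$ is the half farther from $0$. The \emph{energy} of a measure $\nu$ on $[A,B]$ is $\iint\log(1/|x-x'|)\,d\nu(x)\,d\nu(x')$.

\begin{lemma}\label{onestep}
Let $\ell_j=\min(|I_j|,|J_j|)$. There is a probability measure $\nu_j$ on the outer half of $I_j$ whose image under $\ph_P$ lies on the outer half of $J_j$, such that both measures have energy at most
\[
R_j=\begin{cases} C\log(2/\ell_j)&\text{for the geodesic zipper,}\\[2pt]
C\log(2/\ell_j)/\min(\beta_j,1-\beta_j)&\text{for the straight zipper.}\end{cases}
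\]
Here $C$ is an absolute constant.
\end{lemma}

\begin{proof}
We drop the index $j$ and work first in the picture of a single step. We will find two points that are glued to each other, that stay within $\ell/2$ of $-a$ and $b$ respectively, and that move monotonically with speed at least some $\epsilon>0$ as a parameter $s$ runs through an interval of length $1$. By \eqref{mono}, their preimages under $h_{j-1}$ lie in the outer halves, where $h_{j-1}'\le2/\ell$. The preimages thus have speed at least $\epsilon\ell/2$. Taking $s$ uniformly distributed gives measures of energy at most $\log(2/(\epsilon\ell))+3/2$.

For a geodesic step, use \eqref{gweld} with $\ell s/2$ in place of $s$, where $s\in[0,1]$. Since $\ell\le a,b\le1$, the points move by at most $\ell/2$, and their speeds are at least $(\ell/2)^3$.

For a straight step, let both sides of \eqref{sweld} equal $e^{-s}$, where $s\in[s_0,s_0+1]$ and $s_0=\log(2/\ell)$. The left side increases on $(0,\beta)$, and it is at least $\ell/2$ at $p=\ell/2<\beta$. Hence $p\le\ell/2$. Further,
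\[
\Big|\frac{dp}{ds}\Big|=\frac{p(1-p)}{\beta-p}\ge p\ge e^{-s/\beta}.
\]
The same holds for $q$ with $1-\beta$ in place of $\beta$. So we may take $\epsilon=\ell\exp(-(s_0+1)/\min(\beta,1-\beta))$.
\end{proof}

\begin{prop}\label{criterion}
Let $c_0>0$ and $\eta\ge\delta$. Suppose that there is a set $\G$ of indices with
\begin{equation}\label{hyp}
\sum_{j\in\G}|I_j|^2R_j\le\eta
\qquad\text{and}\qquad
\sum_{j\in\G,\ I_j\subset I}|I_j|\ge c_0|I|-\eta
\end{equation}
for every interval $I\subset[A,0]$. Then $\sup_{\overline\HH}|f_P-f|\le C\eta^c$, where $C,c>0$ depend only on $\g$ and $c_0$.
\end{prop}

To prepare for the proof, write $F=f_P$ and $\theta=\alpha/8$, and set
\[
V_r(x)=\int_0^r|F'(x+iy)|\,dy .
\]
We call $x\in(A,0)$ an \emph{$r$-bridge} if $V_r(x)+V_r(\ph_P(x))\le r^\theta$. In that case a path of length at most $r^\theta$ joins $F(x+ir)$ to $F(\ph_P(x)+ir)$ across $\g_P$.

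\begin{lemma}\label{bridges}
Under the assumptions of Proposition \ref{criterion}, there is $r_0=r_0(\g,c_0)>0$ so that for $\eta^{1/\alpha}\le r\le r_0$, every subinterval of $[A,0]$ of length $r^\theta$ contains an $r$-bridge.
\end{lemma}

\begin{proof}
The mean value inequality on the discs $D(x+iy,y/2)$ gives
\[
V_r(x)\le C\iint_{|u-x|<v<2r}|F'(u+iv)|\,\frac{du\,dv}v .
\]
Since $F$ is injective, \eqref{bdd} bounds the integral of $|F'|^2$ over $[-3,3]\times(0,3]$ by an absolute constant. Any finite measure $\mu$ on $[A,B]$ satisfies
\[
\int\mu((u-v,u+v))^2\,du\le2v\,(\mu\times\mu)\{|x-x'|<2v\}.
\]
Therefore the Cauchy--Schwarz inequality gives
\begin{equation}\label{energy}
\Big(\int V_r\,d\mu\Big)^2\le C\iint\log^+\frac{4r}{|x-x'|}\,d\mu(x)\,d\mu(x').
\end{equation}

We apply this to $\mu=\sum_{j\in\G}|I_j|\nu_j$ and to its image under $\ph_P$. For $r\le1/4$, the diagonal terms of the double integral add up to at most $\eta$. For $j<k$, the distance from $I_j$ to the outer half of $I_k$ is at least $(x_j-x_k)/2$, and the distance from $J_j$ to the outer half of $J_k$ is at least $(y_k-y_j)/2$. Both are at least $c(x_j-x_k)^{1/\alpha}$ by Lemma \ref{holder}(ii). So the remaining terms add up to at most
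\[
2\sum_j|I_j|\sum_{k>j}|I_k|\log^+\frac{Cr}{(x_j-x_k)^{1/\alpha}}
\le2\int_0^\infty\log^+\frac{Cr}{t^{1/\alpha}}\,dt\le Cr^\alpha .
\]
As $\eta\le r^\alpha$, we obtain $\int(V_r+V_r\circ\ph_P)\,d\mu\le Cr^{\alpha/2}=Cr^{4\theta}$. For small $r$, an interval of length $r^\theta$ has $\mu$-measure at least $c_0r^\theta/2$. It thus contains a set of positive $\mu$-measure on which $V_r+V_r\circ\ph_P\le Cr^{3\theta}\le r^\theta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{criterion}]
Let $g=F-f$. This function is analytic off $[A,B]$ and vanishes at $\infty$, and $|g|\le4$ by \eqref{bdd}. So we may assume that $\eta$ is small. Set
\[
r=\eta^{1/\alpha},\qquad \rho=r^{\alpha^3/32},\qquad \sigma=\rho^{\alpha^2/9}.
\]
We will first show that
\begin{equation}\label{interior}
|g(z)|\le C\sigma\quad\text{when }\dist(z,[A,B])\ge\sigma .
\end{equation}
By the maximum principle, it is enough to consider $\dist(z,[A,B])=\sigma$.

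Let $p_0=0$. Since $\rho\ge r^\theta$, there are $r$-bridges $p_1>\dots>p_N$ with $\rho\le p_{k-1}-p_k\le2\rho$ and $p_N-A\le2\rho$. Note that $N\le1/\rho$. Let $q_k=\ph_P(p_k)$. The points $q_k$ and $\ph(p_k)$ lie in the same $J_j$, so they differ by at most $C\delta^\alpha\le Cr^{\alpha^2}$. Lemma \ref{holder} and the definition of a bridge now give $r\le q_k-q_{k-1}\le C\rho^\alpha$, $B-q_N\le C\rho^\alpha$, and
\begin{equation}\label{match}
|f(p_k+ir)-f(q_k+ir)|+|F(p_k+ir)-F(q_k+ir)|\le C\rho^4
\end{equation}
for $0\le k\le N$.

The \emph{arch} over an interval $[s,t]$ of length at least $r$ is the polygonal path with vertices
\[
s+ir,\quad s+i(t-s),\quad t+i(t-s),\quad t+ir.
\]
Let $\Pi_k$ consist of the two arches over $[p_k,p_{k-1}]$ and $[q_{k-1},q_k]$. Let $\Pi_{N+1}$ consist of the arches over $[A-\rho,p_N]$ and $[q_N,B+\rho]$, with their outer sides continued down to $\R$. Together with their reflections, these paths form a closed curve $\Gamma$ that winds once around $[A,B]$ and stays within $C\rho^\alpha$ of it. Since $f$ is injective off $[A,B]$, the residue theorem outside $\Gamma$ gives
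\begin{equation}\label{cauchy}
|g(z)|=\frac1{2\pi}\Big|\int_\Gamma g(\zeta)\,\frac{f'(\zeta)\,d\zeta}{f(\zeta)-f(z)}\Big| .
\end{equation}
By Lemma \ref{holder}(i) and (iv), the denominator has modulus at least $c\sigma^2$. We estimate the integral over the upper half of $\Gamma$. The lower half is handled by replacing $z$ with $\bar z$.

Let $\lambda_k(f)$ and $\lambda_k(F)$ be the lengths of $f(\Pi_k)$ and $F(\Pi_k)$. Lemma \ref{holder}(i) gives $\lambda_k(f)\le C\rho^{\alpha^2}$, so $\Pi_{N+1}$ contributes at most $C\sigma^{-2}\rho^{\alpha^2}$ to \eqref{cauchy}.

Now let $k\le N$. By \eqref{match}, two segments of length at most $C\rho^4$ complete $f(\Pi_k)$ to a closed curve. This curve lies within $C\rho^{\alpha^2}$ of the point $f(p_k)\in\g$, so it does not wind around $f(z)$. Hence
\[
\Big|\int_{\Pi_k}\frac{f'(\zeta)\,d\zeta}{f(\zeta)-f(z)}\Big|\le C\sigma^{-2}\rho^4 .
\]
Also by \eqref{match}, the oscillation of $g$ on $\Pi_k$ is at most $\lambda_k(F)+\lambda_k(f)+C\rho^4$. Subtracting from $g$ one of its values on $\Pi_k$, we see that $\Pi_k$ contributes at most
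\begin{equation}\label{piece}
C\sigma^{-2}\big[(\lambda_k(F)+\lambda_k(f))\lambda_k(f)+\rho^4\big].
\end{equation}

To sum these terms, let $\Omega_k$ be the union of the discs $D(\zeta,\frac12\im\zeta)$ for $\zeta\in\Pi_k$. The hyperbolic length of $\Pi_k$ is at most $C\log(1/r)$. The Cauchy--Schwarz and mean value inequalities then give
\[
\lambda_k(F)^2\le C\log(1/r)\int_{\Pi_k}|F'(\zeta)|^2\im\zeta\,|d\zeta|\le C\log(1/r)\iint_{\Omega_k}|F'|^2,
\]
and likewise for $f$. If $u+iv\in\Omega_k$, then one of the intervals under $\Pi_k$ has length at least $2v/3$ and lies within distance $v$ of $u$. These intervals do not overlap, so each point belongs to a bounded number of the $\Omega_k$. Since the $\Omega_k$ have height at most $C\rho^\alpha$, we conclude from \eqref{bdd} and Lemma \ref{holder}(iii) that
\[
\sum_{k\le N}\lambda_k(F)^2\le C\log(1/r),\qquad
\sum_{k\le N}\lambda_k(f)^2\le C\rho^{\alpha^2}\log(1/r).
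\]
Summing \eqref{piece} now gives
\[
|g(z)|\le C\sigma^{-2}\big(\rho^{\alpha^2/2}\log(1/r)+\rho^3+\rho^{\alpha^2}\big)\le C\sigma^{-2}\rho^{\alpha^2/3}=C\sigma,
\]
which is \eqref{interior}.

It remains to bound $g$ on the rectangle $[A-\sigma,B+\sigma]\times[0,\sigma]$. Since $r\le\sigma\le r_0$, there are $\sigma$-bridges that cut $[A,0]$ into intervals of length at most $2\sigma^\theta$. Cut the rectangle into boxes along the vertical lines through these bridges and through their images under $\ph_P$. One box contains $0$, and the others come in corresponding left and right pairs. Let $W$ be the middle box or the union of a pair, with the top and vertical sides removed, and let $S$ be the union of the removed sides.

By Lemma \ref{holder}, $f(\overline W)$ has diameter at most $C\sigma^{\theta\alpha^2}$. Estimate \eqref{interior} applies on the tops of the boxes and on the two outermost vertical sides. Every other vertical side has an $F$-image of length at most $\sigma^\theta$. So $f(\overline W)$ and $F(S)$ lie in a single closed disc $\Delta$ of radius $C\sigma^{\theta\alpha^2}$.

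The set $W$ is relatively open in $\overline\HH$, and $F^{-1}(F(W))=W$. Since $F:\overline\HH\to\overline\HH$ is continuous, proper and onto, $F(W)$ is a bounded, relatively open set whose relative boundary lies in $F(S)\subset\Delta$. The set $\overline\HH\setminus\Delta$ is connected and unbounded, so it misses $F(W)$. Hence $|g|\le C\sigma^{\theta\alpha^2}$ on $\overline W$. As $\sigma$ is a power of $\eta$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{geodesic}]
Let $\G$ contain every index. Lemma \ref{holder}(ii) gives $\ell_j\ge c|I_j|^{1/\alpha}$, and so $R_j\le C\log(2/|I_j|)$. Thus \eqref{hyp} holds with $c_0=1$ and $\eta=C\sqrt\delta$.
\end{proof}

For the straight zipper, $R_j$ is large when the $j$th segment is very flat. We next show that very flat steps limit one another: each stretches the intervals ahead of it, and an interval that has been stretched a great deal is too long to be the short side of a very flat step. Set $L=\log(1/\delta)$ and $L_j=\log(1/|I_j|)$. Call $j$ \emph{flat} if $\beta_j\le|I_j|L_j^4$.

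\begin{lemma}\label{flat}
For the straight zipper with $\delta$ small, $\sum_{j\text{ flat}}|I_j|\le CL^{-1/2}$.
\end{lemma}

\begin{proof}
If $a\le b$ and $a\le t\le G$, then \eqref{Lam} gives
\begin{equation}\label{stretch}
\log\Lambda_\beta'(t)=\int_t^\infty\frac{ab\,ds}{s(s+a)(s+G)}\ge\frac a{36t},
\end{equation}
where the inequality comes from integrating over $[t,2t]$.

Fix a large integer $m$, and set $K=16^{m+1}$ and $\epsilon=\exp(-2^m)$. Let $\mathcal F$ be the set of flat $j$ with $2^m\le L_j<2^{m+1}$, and let $S=\sum_{j\in\mathcal F}|I_j|$. For $j\in\mathcal F$ we have $|I_j|\le\epsilon$ and $\beta_j\le K|I_j|\le1/2$. For $j\le k$, write $d_{jk}=x_{j-1}-x_k$.

Suppose that $j\in\mathcal F$, $j<k$ and $d_{jk}\le1/K$. By \eqref{mono}, the interval $h_{j-1}(I_k)$ lies within $t=a_jd_{jk}/|I_j|$ of $h_{j-1}(x_j)$. Since $a_j\le t\le G_j$ and $\Lambda_\beta'$ is decreasing, \eqref{stretch} shows that step $j$ stretches this interval by a factor of at least $\exp(|I_j|/(36d_{jk}))$. No step before the $k$th shrinks it. On the other hand, for $k\in\mathcal F$ the total stretch is $a_k/|I_k|\le\beta_k/|I_k|\le K$. Taking logarithms, multiplying by $|I_k|$ and adding the terms with $j=k$, we find
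\begin{equation}\label{upper}
\sum_{\substack{j\le k\text{ in }\mathcal F\\ d_{jk}\le1/K}}\frac{|I_j||I_k|}{d_{jk}}\le(1+36\log K)\,S .
\end{equation}

For $t\in[2\epsilon,1/K]$, divide $[A,0]$ into at most $3/t$ intervals of length at most $t/2$. If $x_j$ and $x_k$ lie in the same one, then $d_{jk}\le t$. So by Cauchy--Schwarz,
\[
\sum_{\substack{j\le k\text{ in }\mathcal F\\ d_{jk}\le t}}|I_j||I_k|\ge\frac{tS^2}6 .
\]
Integrating against $dt/t^2$ shows that the left side of \eqref{upper} is at least $\frac16S^2\log\frac1{2K\epsilon}$. Hence $S\le Cm2^{-m}$. Summing over the $m$ with $2^{m+1}>L$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{straight}]
We may assume that $\delta$ is small. Let
\[
\G=\{j:\ \min(\beta_j,1-\beta_j)\ge|I_j|L_j^2\}.
\]
By Lemma \ref{holder}(ii), $\log(1/|J_j|)$ is comparable to $L_j$. Therefore
\[
\sum_{j\in\G}|I_j|^2R_j\le C\sum_j|I_j|/L_j\le C/L,
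\]
and we need only check the second condition in \eqref{hyp}. If $j$ is neither flat nor in $\G$, then
\begin{equation}\label{other}
1-\beta_j<|I_j|L_j^2 .
\end{equation}

For (a), suppose that $j<n$ satisfies \eqref{other}. Then \eqref{mono} and \eqref{Lam} give
\[
b_{j+1}\ge G_j|J_{j+1}|^{1-\beta_j}\ge G_j/2
\]
and
\[
a_{j+1}\le|h_{j-1}(I_{j+1})|+G_j\le Ma_j+G_j\le(M+1)G_j .
\]
Thus $1-\beta_{j+1}\ge1/(2M+3)$, so $j+1$ is flat or in $\G$. This shows that every pair of consecutive indices has a member that is flat or in $\G$, and that member carries at least $1/(M+1)$ of the length of the pair. By Lemma \ref{flat}, \eqref{hyp} holds with $c_0=1/(M+1)$ and $\eta=CL^{-1/2}$.

For (b), note that \eqref{other} implies
\[
|J_j|<|I_j|/L\qquad\text{or}\qquad 1-\beta_j\le|J_j|\log^4(1/|J_j|).
\]
The intervals $J_j$ of the first kind have total length at most $1/L$. Those of the second kind have total length at most $CL^{-1/2}$, by Lemma \ref{flat} applied to the reflection of $\g$ in the imaginary axis. Since $\ph^{-1}$ is absolutely continuous, the total length of the corresponding $I_j$ tends to $0$ with $\delta$, uniformly in $P$. Together with Lemma \ref{flat}, this gives \eqref{hyp} with $c_0=1$ and $\eta\to0$. When $\g$ is rectifiable, $\ph^{-1}$ is absolutely continuous by the theorem of F.~and M.~Riesz (see \cite{P}).
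\end{proof}

\begin{proof}[Proof of Corollary \ref{SLE}]
The slit map of a quasislit is $\sqrt{z^2-1}$ composed on both sides with quasiconformal self-maps of $\HH$ that fix $\infty$. All three maps are H\"older on bounded sets. For SLE we use Theorem \ref{RSthm}.
\end{proof}

\section{Discussion of irregular partitions and an example}\label{ex}

In this section we prove Theorem \ref{collapse}. We want the steps of the straight zipper to alternate between $a_j\ll b_j$ and $b_j\ll a_j$. The driving function then sweeps back and forth in very little time, which keeps the computed curve low. Fast sweeps are used to a similar effect in Lind's example of a monotone driving function with no trace \cite{L}. Our main task is to control the stretching that appeared in Lemma \ref{flat}.

A \emph{chain} is a nonempty list $E_1,\dots,E_p$ of disjoint closed intervals, taken in order along the line. Its \emph{weight} is
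\[
\frac{|E_1|\cdots|E_p|}{\dist(E_1,E_2)\cdots\dist(E_{p-1},E_p)},
\]
which does not change if the order is reversed. Given a partition, consider all chains of intervals $I_j$ with $j$ even, and all chains of intervals $J_j$ with $j\ge3$ odd, ordered by increasing index. Let $Z$ be the sum over all these chains of the weight multiplied by $|h_1(E_1)|/|E_1|$.

\begin{lemma}\label{low}
Let $\ell=\min_j\ell_j$. If $e^2Z\log(2/\ell)\le|J_2|$, then the curve computed by the straight zipper has height at most $(|I_1|+eZ)^{1/2}$.
\end{lemma}

\begin{proof}
For $j\ge2$, let $m_j=a_j$ if $j$ is even and $m_j=b_j$ if $j$ is odd. Set
\[
\Theta_k=\log(2/\ell)\sum_{2\le j<k}m_j/G_j .
\]
Fix an even $k$, and let $2\le j<k$. If $j$ is even, let $t$ be the distance between $h_{j-1}(I_j)$ and $h_{j-1}(I_k)$. Then \eqref{Lam} and \eqref{mono} give
\[
|h_j(I_k)|\le|h_{j-1}(I_k)|\Big(1+\frac{m_j}t\Big)\le|h_{j-1}(I_k)|+\frac{m_j|I_k|}{\dist(I_j,I_k)} .
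\]
If $j$ is odd, then $1-\beta_j=m_j/G_j$. By concavity, $\Lambda_\beta$ stretches an interval $[t_1,t_2]$ by a factor of at most $\Lambda_\beta(t_2)/t_2=(1+G/t_2)^{1-\beta}$. In our case $t_2\ge\ell$, so
\[
|h_j(I_k)|\le e^{\Theta_{j+1}-\Theta_j}|h_{j-1}(I_k)| .
\]
Combining these bounds yields
\[
e^{-\Theta_k}m_k\le|h_1(I_k)|+\sum_{j<k,\ j\text{ even}}e^{-\Theta_j}m_j\frac{|I_k|}{\dist(I_j,I_k)} .
\]
The same argument applies to the $J_k$ with $k\ge3$ odd. Iterating these inequalities, we obtain $\sum_{k\ge2}e^{-\Theta_k}m_k\le Z$.

Next, the lower bound in \eqref{Lam}, applied to $a_{j+1}$ for even $j$ and to $b_{j+1}$ for odd $j$, gives $G_{j+1}\ge G_j\ell^{m_j/G_j}$. So $G_j\ge|J_2|e^{-\Theta_j}$. Consequently, if $\Theta_k\le1$, then
\[
\Theta_{k+1}\le\frac{e^2Z\log(2/\ell)}{|J_2|}\le1 .
\]
Since $\Theta_2=0$, every $\Theta_k$ is at most $1$. Thus $\sum_{j\ge2}a_jb_j\le\sum_{j\ge2}m_j\le eZ$, and the lemma follows from \eqref{height}.
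\end{proof}

We build the welding by subdivision. A \emph{block} is a pair of intervals $(I,J)$ that are to be glued, and its \emph{slope} is $|J|/|I|$. We start from the block $([-\frac12,0],[0,\frac12])$. A block may be divided into four children, numbered outward from $0$, using one of two sets of proportions:
\[
\begin{array}{lll}
\text{Rule S:}& I:\ (\tfrac1{100},\,w,\,v,\,\tfrac1{100}),& J:\ (\tfrac1{100},\,v,\,w,\,\tfrac1{100}),\\[4pt]
\text{Rule T:}& I:\ (\epsilon,\,1-3\epsilon,\,\epsilon,\,\epsilon),& J:\ (\epsilon,\,\epsilon,\,1-3\epsilon,\,\epsilon).
\end{array}
\]
Here $v=0.98-w$. We set $\tau=10^{-4}$ and fix $w\in(0,1/100)$ so small that $v\ge w^\tau$. The constant $\epsilon\in(0,1/4)$ will be fixed in Lemma \ref{sums}.

\begin{lemma}\label{qs}
If every block is eventually divided by Rule S or Rule T, then there is a quasislit whose welding maps $I$ onto $J$ for every block $(I,J)$.
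\end{lemma}

\begin{proof}
The blocks determine a decreasing homeomorphism $\ph:[-\frac12,0]\to[0,\frac12]$. Let $\psi(x)=\ph(-x)$ on $[0,\frac12]$ and $\psi(x)=x$ elsewhere on $\R$.

First and last children have the slope of their parent. Two adjacent blocks descend from adjacent siblings through such children, so their slopes are comparable. Blocks at either end have slope $1$. For $t<1$, the maximal blocks with $|I|\le t/2$ satisfy $|I|\ge ct$, so an interval of length $2t$ meets a bounded number of them. It follows that $\psi(x+t)-\psi(x)$ and $\psi(x)-\psi(x-t)$ are uniformly comparable. This is clear for $t\ge1$ as well, and so $\psi$ is quasisymmetric.

By the Beurling--Ahlfors theorem, $\psi$ extends to a quasiconformal self-map $\Psi$ of $\HH$. The map $(\Psi^{-1}(z)^2-1/4)^{1/2}$ takes $\HH$ quasiconformally onto $\HH\setminus[0,i/2]$ and glues $x$ to $\ph(x)$. By the measurable Riemann mapping theorem, following it with a suitable quasiconformal self-map of $\HH$ that fixes $\infty$ gives the required slit map. (See \cite{A} for both theorems.)
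\end{proof}

Next we color blocks red and blue. The red ones will have even index and the blue ones odd index. For a small $\rho_0>0$, define
\[
\rho_{m+1}=\rho_m-\rho_m^{1+4\tau}.
\]
Then $\rho_{m+1}^{-4\tau}\ge\rho_m^{-4\tau}+4\tau$, so $\rho_m\to0$ and $m\le C\rho_m^{-4\tau}$. Also,
\[
\sum_m\rho_m^{1/2}=\sum_m(\rho_m-\rho_{m+1})\rho_m^{-1/2-4\tau}\le\int_0^{\rho_0}t^{-1/2-4\tau}\,dt\le\frac12
\]
if $\rho_0$ is small. We define a sequence of patterns that can be placed in any block.

\begin{itemize}
\item {\bf Pattern $0$:} Apply Rule T. Color the first two children blue and the last two red. A block with this pattern is a \emph{domino}.
\item {\bf Pattern $m+1$:} Let $d$ be the least integer with $w^d\le\rho_m^3$. We take $\rho_0$ small enough that $d\ge2$. Apply Rule S to the block, then to its second child, then to the second child of that child, and so on, until reaching a second child in generation $d$. Color this one red. Do the same along third children, and color the one in generation $d$ blue. These two blocks are \emph{solid}. Place pattern $m$ in each of the other $6d-4$ undivided blocks, which we call \emph{copies}.
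\end{itemize}

After merging neighbors of equal color, each pattern is an alternating sequence that starts with blue and ends with red. Every block in pattern $m$ has relative length at least $\epsilon\prod_{i<m}(w\rho_i^3)$ on both sides, and
\begin{equation}\label{minlength}
-\log\Big(\epsilon\prod_{i<m}(w\rho_i^3)\Big)\le C(\epsilon)\,\rho_m^{-5\tau}.
\end{equation}
Each pattern is preserved if we reverse the order, exchange $I$ with $J$, and exchange the colors. So bounds for chains of red $I$-intervals also hold for chains of blue $J$-intervals, and we consider only the former. We rescale $I$ to $[0,1]$, with the outward direction to the right, and identify blocks with their $I$-intervals. Until the proof of Theorem \ref{collapse}, constants depend only on $w$.

The copies and the two solid blocks in the definition of pattern $m+1$ are its \emph{pieces}. The lengths of adjacent pieces differ by a factor of at most $100/w$. Pattern $m$ begins and ends with dominoes of relative length $100^{-m}$. Hence adjacent dominoes have comparable lengths, and each solid block $E$ lies between two dominoes of length at most $C|E|$.

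It is convenient to replace the red intervals by \emph{particles}. Each domino $D$ gives a particle of mass $C_1\epsilon|D|$ at its midpoint. Each solid red block $E$ gives a particle of mass $C_1|E|$ that occupies $E$. The weight of a chain of particles is defined as before, with masses in place of lengths.

A merged red interval is either the red part of a domino, or a solid red block together with the red part of the preceding domino. We assign to it the particle of the domino in the first case and of the solid block in the second. This increases the distance between two red intervals by at most a bounded factor. Indeed, the gap between them contains the blue part of the domino in which the second one starts. If the first one is part of a domino $D$, then the gap also contains a blue interval of length at least $c|D|$ following $D$. We can therefore fix $C_1$ so that the weight of each chain of red intervals is at most that of the corresponding chain of particles.

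Let $\omega(u)=\max(1,\frac1{2u})$. For a pattern, let $Z_{s,t}$ be the sum over all chains of particles of the weight multiplied by $\omega(u)^s\omega(u')^t$. Here $u$ is the distance from $0$ to the first particle and $u'$ is the distance from the last particle to $1$.

\begin{lemma}\label{sums}
If $\rho_0$ is small enough and $\epsilon=\rho_0/C_1$, then pattern $m$ satisfies
\[
Z_{0,0}\le\rho_m,\qquad Z_{\frac12,\frac12}\le100\rho_m,\qquad
\max(Z_{1,\frac12},Z_{\frac12,1})\le\rho_0+\sum_{i<m}\rho_i^{1/2}\le1 .
\]
\end{lemma}

\begin{proof}
For $m=0$, all four sums equal $\rho_0$. Assume the bounds for pattern $m$, and consider pattern $m+1$. Write $\rho=\rho_m$. Let $E$ be the red piece, so that $|E|\le\rho^3$, and let $N\le C\log(1/\rho)$ be the number of pieces.

We begin with the chains that stay in a single copy. The blue piece has length $v^d\ge(w\rho^3)^\tau\ge2\rho^{4\tau}$. So these chains contribute at most $\rho-2\rho^{1+4\tau}$ to $Z_{0,0}$. In the first copy, $[0,\frac1{100}]$, we have $\omega(u')=1$ and $\omega(u)\le100\,\omega(100u)$. The symmetric statement holds in the last copy. In all other pieces, $\omega(u)$ and $\omega(u')$ are at most $50$. So the contribution to $Z_{\frac12,\frac12}$ is at most
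\[
2\cdot\tfrac1{100}\cdot10\cdot100\rho+50\rho=70\rho .
\]
The contribution to $Z_{1,\frac12}$ exceeds the value of that sum for pattern $m$ by at most $C\rho$, and likewise for $Z_{\frac12,1}$.

For the remaining chains, consider consecutive particles that lie in different pieces $U$ and $U'$. Let $u'|U|$ be the distance from the first to the right end of $U$, and let $u|U'|$ be the distance from the second to the left end of $U'$. The distance between the particles is at least $c\max(|U|,|U'|)$ times
\[
\begin{cases}
1&\text{if $U$ and $U'$ are not adjacent,}\\
\omega(u')^{-1/2}\omega(u)^{-1/2}&\text{if they are adjacent copies,}\\
\omega(u)^{-1}&\text{if they are adjacent and $U=E$,}\\
\omega(u')^{-1}&\text{if they are adjacent and $U'=E$.}
\end{cases}
\]
With these bounds, the sum over the chains that visit exactly the pieces $U_1,\dots,U_p$ splits into a product over the pieces. Weights scale like lengths, and
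\[
\frac{|U_1|\cdots|U_p|}{\prod_{i<p}\max(|U_i|,|U_{i+1}|)}\le\min_i|U_i| .
\]
So these chains contribute at most
\begin{equation}\label{product}
\min_i|U_i|\cdot\prod_{i=1}^p(Cz_i)
\end{equation}
to any of the four sums. Here $z_i=100\rho$ for a copy in which both powers of $\omega$ are at most $1/2$, and $z_i=1$ for $E$ and for a copy in which one power is $1$. The power $1$ occurs only next to $E$ (for chains that visit $E$), in the first copy for $Z_{1,\frac12}$, and in the last copy for $Z_{\frac12,1}$. Since $d\ge2$, the first and last copies are not adjacent to $E$, and no copy has the power $1$ at both ends.

We now sum \eqref{product} over sets of pieces. The chains that visit $E$ contribute at most $C|E|(1+C\rho)^N\le C\rho^3$. Those that avoid $E$ and visit at least two copies contribute at most $\sum_{p\ge2}(CN\rho)^p\le CN^2\rho^2$ to $Z_{0,0}$ and $Z_{\frac12,\frac12}$, and at most $CN\rho$ to the other two sums. Therefore, when $\rho_0$ is small,
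\[
Z_{0,0}\le\rho-2\rho^{1+4\tau}+CN^2\rho^2\le\rho_{m+1},\qquad
Z_{\frac12,\frac12}\le71\rho\le100\rho_{m+1},
\]
and the other two sums grow by at most $CN\rho\le\rho^{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{collapse}]
We subdivide in stages. At stage $k$, first apply Rule S until all undivided blocks have $|I|\le1/k$. Let $Q$ be the undivided block at $0$, and recall that it has slope $1$. From now on, constants may depend on this finite collection of blocks, but not on the large integer $m$ that we will choose. Write $\rho=\rho_m$.

Let $d$ be the least integer with $w^d\le\rho^{1/2}$. Apply Rule S to $Q$ and along second children for $d$ generations. Let $(I_2,J_2)$ be the final second child, and let $(I_1,J_1)$ be the union of all blocks before it. Place pattern $m$ in each of the $N\le C\log(1/\rho)$ undivided blocks after it. The merged colored blocks, which alternate beginning with blue, are $(I_3,J_3),(I_4,J_4),\dots$. This defines a partition $P_k$ of mesh at most $1/k$, and later subdivisions do not change its data. By construction and \eqref{minlength},
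\begin{equation}\label{sizes}
c\rho^{1/2}\le|I_2|\le\rho^{1/2},\qquad |J_2|\ge c\rho^{\tau/2},\qquad \log(2/\ell)\le C\rho^{-5\tau}.
\end{equation}

The comparison with particles and the bound \eqref{product} apply to these $N$ copies, with $I_2$ in the role of $E$ and with constants that now depend on the stage. By Lemma \ref{sums}, the chains that start with $I_2$ have total weight at most $C|I_2|$. All other chains in the definition of $Z$, on either side, have total weight at most $CN\rho$.

Since $(I_1,J_1)$ contains the first child of $Q$ and lies in $Q$, we have $\beta_1\ge1/101$. Hence
\[
|h_1(I_2)|=\Lambda_{\beta_1}(|I_2|)\le|I_2|^{\beta_1}\le\rho^{1/202}.
\]
On $I_j$ and $J_j$ for $j\ge3$, \eqref{mono}, \eqref{ab} and \eqref{sizes} give $h_1'\le C\rho^{-1/2}$. Thus
\[
Z\le C\rho^{1/202}+CN\rho^{1/2}\le C\rho^{1/202}.
\]
Because $1/202-5\tau>\tau/2$, we can choose $m$ so large that $e^2Z\log(2/\ell)\le|J_2|$ and $eZ\le1/k$. By Lemma \ref{low}, the height of $\g_{P_k}$ is at most $\sqrt{2/k}$.

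After all the stages every block has been divided, and Lemma \ref{qs} provides a single quasislit whose welding has the prescribed values on every $P_k$.
\end{proof}

By Corollary \ref{SLE}, the geodesic zipper converges for the same curve and the same partitions, and the straight zipper converges for this curve when the $x_j$ are equally spaced.

We close with the limits of our results. We have not tried to optimize the exponents, and we do not know whether the rate in Theorem \ref{straight}(a) can be improved to a power of $\delta$. We have worked with slits, as in \cite{MM} and \cite{Me}, and have not treated the version of the algorithm for closed curves described in \cite{MR}. Finally, Proposition \ref{criterion} relies on the power bounds in Lemma \ref{holder}, so it leaves the following question open.

\begin{question}
Does the geodesic zipper converge almost surely for SLE$_4$?
\end{question}

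\end{document}
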